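\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\be}{\mathbf e}
\newcommand{\pr}{\mathrm{pr}}
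\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Symbl}{Symbl}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\br}{br}

\begin{document}
\title{Euler systems for $\GSp_4\times\GL_2$ by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hsu, Jin and Sakamoto on the existence of an Euler system for $\GSp_4\times\GL_2$. The tame norm relation and the integrality of its test data both follow from Fourier inversion and the Casselman--Shalika formula. No multiplicity one theorem is used, and all weights are treated at once.
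\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Earlier work on the norm relations}
Many Euler systems, in the sense of \cite{Rubin}, are built from Siegel units and Eisenstein classes on modular curves \cite{Kato,LLZ,LSZ}. The hard step is usually the tame norm relation at a prime $\ell$: one has to find \emph{integral} test data whose norm is an Euler factor times the unramified data.

For $\GSp_4\times\GL_2$ the Euler system is due to Hsu, Jin and Sakamoto \cite{HJS}. Following \cite{LSZ}, they use the multiplicity one theorem of \cite{KMS} to pass to Novodvorsky's zeta integral \cite{Nov}. They evaluate this integral on six Hecke translates of the spherical vector, and treat integrality by a further long computation with cosets. Their proof of the tame relation assumes that the Eisenstein class has nontrivial coefficients.

Several other treatments have appeared since. Loeffler \cite[\S4]{LoeZeta} obtains the Euler factor modulo $\ell-1$ from multiplicity one and Gejima's explicit formula for Shintani functions \cite{Gejima}. Groutides \cite{Groutides} uses Gejima's Cartan decomposition to lift the relation of \cite{HJS} to motivic cohomology and to reach the omitted weights. Shah \cite{Shah} has a general framework for such relations in terms of double cosets. Closest to this paper is the work of Cai, Fan and Lai \cite{CFL}. They restate the tame relation as the assertion that a certain function on a spherical variety is the trace of an integral function, and they attack it with a generalized Cartan decomposition and the relative Satake isomorphism. For $\GSp_4\times\GL_2$ their result is conditional on a mixed characteristic form of a theorem of Sakellaridis and Wang \cite[\S1.1]{CFL}.

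We adopt the formulation of \cite{CFL}, and write the required function down as an inverse Fourier transform. Multiplicity one, Shintani functions, Cartan decompositions of the variety and its Plancherel formula all drop out, and no cosets have to be listed.

\subsection{Outline of the main result and the proof}
Put $G=\GSp_4\times_{\GL_1}\GL_2$ and fix an isomorphism $\CC\cong\Qbar_p$. Consider a cuspidal automorphic representation $\Pi$ of $G$ whose archimedean component is a unitary discrete series of weight $(k_1,k_2,k)$, where $k_1\ge k_2\ge3$ and $k\ge2$. Write $\prod K_\ell$ for its level, and $\Sigma$ for the set of $\ell$ with $K_\ell\neq G(\ZZ_\ell)$. The $p$-adic Galois representation $W_\Pi$ satisfies, for $\ell\notin\Sigma\cup\{p\}$,
\begin{equation}\label{eq:P}
P_\ell(\ell^{-s})=L\bigl(\Pi_\ell,s-\tfrac{k_1+k_2+k-4}{2}\bigr)^{-1},
\qquad P_\ell(\mathsf T):=\det(1-\mathsf T\Frob_\ell^{-1}\mid W_\Pi).
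\end{equation}

\begin{mthm}[Hsu--Jin--Sakamoto]
Suppose that $\Pi$ is non-endoscopic, and unramified and Borel ordinary at $p$. Let $e>1$ be prime to $\Sigma\cup\{2,3,p\}$, and let $\max(0,1-k_2+k)\le r\le\min(k_1-k_2,k-2)$. There are a Galois-stable lattice $T_\Pi^*\subset W_\Pi^*$ and classes
\[
{}_ez^{[\Pi,r]}_{Mp^m}\in H^1\bigl(\QQ(\mu_{Mp^m}),T_\Pi^*(2-k_2-r)\bigr),
\]
indexed by $m\ge0$ and square-free $M\geq1$ prime to $\Sigma\cup\{p\}$, such that
\begin{align*}
\cores^{\QQ(\mu_{Mp^{m+1}})}_{\QQ(\mu_{Mp^m})}{}_ez^{[\Pi,r]}_{Mp^{m+1}}&={}_ez^{[\Pi,r]}_{Mp^m},\\
\cores^{\QQ(\mu_{\ell Mp^m})}_{\QQ(\mu_{Mp^m})}{}_ez^{[\Pi,r]}_{\ell Mp^m}&=P_\ell(\ell^{1-k_2-r}\sigma_\ell^{-1})\cdot{}_ez^{[\Pi,r]}_{Mp^m}
\qquad(\ell\nmid Mp,\ \ell\notin\Sigma).
\end{align*}
Here $\sigma_\ell$ denotes the arithmetic Frobenius.
\end{mthm}

The zero classes satisfy these relations, so it matters which classes are produced. For $M=1$ ours are the pushforwards of Eisenstein classes along the same translates as in \cite{HJS}, with arbitrary data at $\Sigma$ (Proposition \ref{prop:bottom}). At the primes dividing $M$ we choose our own test data. As in \cite{HJS}, nothing is claimed about non-vanishing. The relations are proved in the cohomology of the lattice itself, torsion included, and for every $r$ in the stated range.

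Besides the formalism of Shimura varieties and \'etale cohomology, the proof quotes three things: the Siegel units (Theorem \ref{thm:siegel}), the theorems of Satake and Casselman--Shalika (Theorem \ref{thm:CS}), and the occurrence of $W_\Pi$ in cohomology (Theorem \ref{thm:TW}).

\subsubsection*{Construction of the classes}
Let $X$ be the variety of triples $(x,y,z)$ in a four-dimensional symplectic space with $\langle x,y\rangle=1$ and $z$ orthogonal to $x$ and $y$. Pushing forward Eisenstein classes turns $\ZZ_p$-valued Schwartz functions on the adelic points of $X$ into integral classes on the Shimura variety of $G$, compatibly with traces and Hecke operators. This point of view comes from \cite{CFL}, where it is also credited to Lai--Skinner and to Groutides.

\subsubsection*{Norm relations}
For the wild relation we use Loeffler's argument \cite{LoeSph}, made explicit by four polynomials on $X$. For the tame relation, let $\Phi^0$ be the characteristic function of $X(\ZZ_\ell)$ and let $\cP'$ be the Hecke operator that gives the Euler factor. We must show that $\cP'\Phi^0$ is the trace of a $\ZZ[1/\ell]$-valued function invariant under the subgroup of $G(\ZZ_\ell)$ on which the multiplier is $1$ modulo $\ell$.

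\subsubsection*{Choice of test function}
Two partial Fourier transforms take functions on $X(\QQ_\ell)$ to Whittaker functions on $G(\QQ_\ell)$. They take $\cP'\Phi^0$ to the simplest Whittaker function, the one supported on $N(\QQ_\ell)G(\ZZ_\ell)$. That function is visibly a trace: restrict it to the set where the multiplier is $1$ modulo $\ell$. Now invert the Fourier transforms. This introduces only powers of $\ell$ and roots of unity, so the result is integral.

The two Fourier transforms are the local form of Novodvorsky's unfolding. The idea of reading an unfolding as an invertible transform of function spaces is due to Sakellaridis and Venkatesh \cite[\S9.5]{SV}. What we add is the observation that the inverse transform is integral, and therefore solves the trace problem.

\subsection{Organization}
Sections \ref{sec:alg} to \ref{sec:symbol} construct the symbol map, and Section \ref{sec:local} recalls the unramified theory. The new argument is in Sections \ref{sec:inv} and \ref{sec:tame}. Section \ref{sec:ES} deduces the Main Theorem.

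\section{General Notations}
\begin{itemize}
\item Vectors are rows unless we say otherwise, and $\be_1,\dots,\be_4$ is the standard basis. The group $\GSp_4$ preserves $\langle x,y\rangle=x_1y_4+x_2y_3-x_3y_2-x_4y_1$ up to a multiplier $\mu$. Thus $G$ consists of the pairs $g=(g_1,g_2)$ with $\mu(g_1)=\det g_2=:\mu(g)$.
\item We embed $H=\GL_2\times_{\GL_1}\GL_2$ in $G$ by $\iota(h_1,h_2)=(g_1,h_2)$, where $g_1$ acts as $h_1$ on the span of $\be_1,\be_4$ and as $h_2$ on the span of $\be_2,\be_3$.
\item $TN$ and $\bar B=T\bar N$ are the upper and lower triangular Borel subgroups of $G$. Elements of $T$ are written $t=(\diag(t_1,\dots,t_4),\diag(s_1,s_2))$.
\item We set $a=k_2-3$, $b=k_1-k_2$, $c=k-2$ and $d=b+c-2r$. The hypothesis on $r$ says that $b-r$, $r$, $a-c+r$ and $c-r$ are nonnegative.
\item $\cS(-,R)$ denotes locally constant, compactly supported $R$-valued functions, and $\ch$ a characteristic function. Groups act on spaces on the right, and on functions by $(g\Phi)(\xi)=\Phi(\xi g)$. For $U'\subset U$ put $\Tr^{U'}_U=\sum_{u\in U/U'}u$. The Hecke operator $[UgU]$ is $\sum_{\gamma\in UgU/U}\gamma$, and its transpose is $[UgU]'=[Ug^{-1}U]$.
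\item $S=\Sigma\cup\{\ell:\ell\mid e\}$, and $\bA$ is the ring $\ZZ_p\times\prod'_{\ell\notin S\cup\{p\}}\QQ_\ell$. The full ring of finite ad\`eles is $\bA_f$, and $[n]$ denotes the twist by $\|\mu\|^n$.
\end{itemize}

\section{Algebraic Representations and the Branching Map}\label{sec:alg}

\subsection{The variety $X$}
Define an affine scheme over $\ZZ$, with a right action of $G$, by
\[
X=\{(x,y,z):\langle x,y\rangle=1,\ \langle x,z\rangle=\langle y,z\rangle=0\},\qquad
\binom xy\mapsto g_2^{-1}\binom xy g_1,\quad z\mapsto zg_1.
\]
Over a field or over $\ZZ_\ell$, a pair $(x,y)$ with $\langle x,y\rangle=1$ extends to a symplectic basis. So $G$ is transitive on such pairs, and the stabilizer of $(\be_2,\be_3)$ is $H$. The points of $X$ above this pair are
\[
\xi_v=(\be_2,\be_3,v_1\be_1+v_2\be_4),\qquad\text{and}\qquad \xi_vh=\xi_{vh_1}\quad(h\in H).
\]
Hence, over a field, $X^\circ=\{z\ne0\}$ is the orbit of $\xi_\circ=(\be_2,\be_3,\be_4)$. The stabilizer of $\xi_\circ$ is $Q=Z\rtimes j(\GL_2)$, where
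\[
Z=\iota\bigl(\left(\begin{smallmatrix}1&*\\&1\end{smallmatrix}\right),1\bigr),\qquad
j(A)=(\diag(\det A,A,1),A).
\]

The following polynomials satisfy $f_i(\xi t\bar n)=\lambda_i(t)f_i(\xi)$ for $t\bar n\in\bar B$:
\begin{equation}\label{eq:fi}
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
f_i&z_4&x_4&x_3y_4-x_4y_3&x_3z_4-x_4z_3\\
\lambda_i&t_4&t_4/s_1&t_3t_4/\mu&t_3t_4/s_1
\end{array}
\end{equation}
In particular $\nu=f_1f_4/(f_2f_3)$ transforms under $\bar B$ by the character $\mu$.

\subsection{The branching map}
Let $W^{a,b,c}$ be the irreducible representation of $G$ of highest weight $t_1^{a+b}t_2^as_1^c$. The nonzero function $f_1^{b-r}f_2^{r}f_3^{a-c+r}f_4^{c-r}\in\QQ[X]$ is a $\bar B$-eigenvector of weight
\[
\lambda=t_4^{a+b}t_3^as_2^c\mu^{-a-r}.
\]
So it generates a representation $\cV\cong W^{a,b,c}\otimes\mu^{-a-r}$, whose elements are homogeneous of degree $d$ in $z$. Restriction to the points $\xi_v$ is an $H$-map from $\cV$ to binary forms of degree $d$. It is nonzero, because the translates of these points cover $X$.

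Let $L$ be the $\ZZ_p$-dual of the module of binary forms of degree $d$ over $\ZZ_p$. Choose a lattice $D\subset\cV^*\otimes\QQ_p$ stable under the group scheme $G_{\ZZ_p}$; it is the sum of its weight spaces. After scaling $D$, the transpose of restriction is an $H(\ZZ_p)$-map
\[
\br\colon L\longrightarrow D.
\]

\section{Cohomology and Eisenstein classes}\label{sec:coh}

\subsection{Shimura varieties}\label{sec:shimura}
Fix any $\phi_\Sigma\in\cS(\QQ_\Sigma^2,\ZZ)$, and put
\[
\phi_S=\phi_\Sigma\otimes\bigotimes_{\ell\mid e}\ch(\ZZ_\ell^2),\qquad
K_S=\prod_{\ell\in\Sigma}K_\ell\times\prod_{\ell\mid e}\ker\bigl(G(\ZZ_\ell)\to G(\ZZ/\ell)\bigr).
\]
Fix also an open compact $V_S\subset H(\QQ_S)\cap K_S$ stabilizing $\phi_S$. For open compact $U\subset G(\bA)$ and $V\subset H(\bA)$, let $Y_G(U)$ and $Y_H(V)$ be the Shimura varieties over $\QQ$ of levels $K_SU$ and $V_SV$, normalized as in \cite{LSZ}. They have dimensions $4$ and $2$. The condition at $e$ makes the levels neat. So the limit $Y_G$ over all $U$ is a $U$-torsor over $Y_G(U)$, and likewise for $H$.

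Through these torsors $D$ and $L$ define lisse sheaves $\sD$ and $\sL$. Cohomology is continuous \'etale cohomology \cite{Jannsen}. An element $g\in G(\bA)$ acts from level $U$ to level $gUg^{-1}$, by pullback along right translation and by $g_p$ on $D$. We write $\pr^*$ and $\pr_*$ for change of level, so that $[UgU]$ acts as $\pr_*\circ g\circ\pr^*$. If $V\subset U$, the finite map $\iota\colon Y_H(V)\to Y_G(U)$ gives
\[
\iota_*\colon H^1(Y_H(V),\iota^*\sD(1))\to H^5(Y_G(U),\sD(3)).
\]
Pushforwards commute with finite \'etale base change.

We use the following form of the reciprocity law on connected components \cite[\S5.4]{LSZ}. Let $n$ be prime to $S$. If $\mu\colon U\to(\ZZ/n)^\times$ is onto, with kernel $U(n)$, then
\begin{equation}\label{eq:rec}
Y_G(U(n))=Y_G(U)\times_\QQ\QQ(\mu_n),
\end{equation}
and an element $g\in G(\QQ_\ell)$ with $\mu(g)=\ell^i$ acts on $\QQ(\mu_n)$ as $\sigma_\ell^i$. Here $\ell\notin S$, possibly $\ell=p$, and $\sigma_\ell$ fixes the roots of unity of $\ell$-power order and raises those of order prime to $\ell$ to the $\ell$th power.

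\subsection{Eisenstein classes}
\begin{thm}[{\cite[\S1]{Kato}, \cite[Proposition 7.1.2]{LSZ}}]\label{thm:siegel}
Consider the functions $\phi\in\cS(\bA_f^2,\ZZ)$ that vanish at $0$ and have component $\ch(\ZZ_\ell^2)$ at each $\ell\mid e$. The Siegel units ${}_eg_\phi$ on the modular curve of infinite level satisfy ${}_eg_{\phi+\phi'}={}_eg_\phi\cdot{}_eg_{\phi'}$. They satisfy $h\cdot{}_eg_\phi={}_eg_{h\phi}$ whenever $h\in\GL_2(\bA_f)$ lies in $\GL_2(\ZZ_\ell)$ at each $\ell\mid e$.
\end{thm}

Write $\cS_0(\bA^2,-)$ for the functions vanishing at $0$. For $\phi\in\cS_0(\bA^2,\ZZ)$, let $g_\phi$ be the pullback of ${}_eg_{\phi_S\otimes\phi}$ to $Y_H$ along the first projection. We pass to coefficients by Soul\'e's twisting construction, as in \cite{Kato,Kings}.

Suppose that $\phi$ is $V$-invariant. Let $Y_n(V)=(Y_H\times(\ZZ/p^n)^2)/V$, a finite \'etale cover of $Y_H(V)$. It carries a unit $u_n(\phi)$ and a section $\mathrm{ev}$ of $\sL/p^n$, defined by
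\[
u_n(\phi)(\mathsf y,v)=g_{\phi1_v}(\mathsf y),\qquad \mathrm{ev}(\mathsf y,v)=\text{evaluation at }v.
\]
Here $1_v$ is the characteristic function of the vectors whose $p$-component reduces to $v$. The unit is well defined because $g_{\phi1_{vh_1}}(\mathsf yh)=g_{(h\phi)1_v}(\mathsf y)$ for all $h\in H(\bA)$.

Cup the Kummer class of $u_n(\phi)$ with $\mathrm{ev}$, and push forward to $H^1(Y_H(V),\sL/p^n(1))$. The norm of $u_{n+1}(\phi)$ is $u_n(\phi)$, so these classes are compatible as $n$ varies. They define a class in $H^1(Y_H(V),\sL(1))$, which is the inverse limit since the groups $H^0$ are finite. Applying $\br$ and extending $\ZZ_p$-linearly, we get
\[
\Eis_V\colon\cS_0(\bA^2,\ZZ_p)^V\longrightarrow H^1(Y_H(V),\iota^*\sD(1)).
\]
By \cite[\S4.7]{Kings} these are, up to normalization, the images under $\br$ of the $e$-smoothed realizations of the motivic Eisenstein classes. The norm relations will not depend on this comparison.

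\begin{lem}\label{lem:eis}
The maps $\Eis_V$ commute with the action of $H(\bA)$ and with pullback. If $V'\subset V$, then $\pr_*\Eis_{V'}(\phi)=\Eis_V(\Tr^{V'}_V\phi)$.
\end{lem}
\begin{proof}
The first two properties hold for $u_n$ and for $\mathrm{ev}$. The norm of $u_n(\phi)$ along $Y_n(V')\to Y_n(V)$ is $\prod_{h\in V/V'}g_{(h\phi)1_v}=u_n(\Tr^{V'}_V\phi)$. The third property now follows from the projection formula.
\end{proof}

\section{The symbol map}\label{sec:symbol}
Let $\cS_0(X(\bA),\ZZ_p)$ consist of the functions vanishing where $z=0$. For such a $\Phi$ and $g\in G(\bA)$, define $\Phi_g\in\cS_0(\bA^2,\ZZ_p)$ by $\Phi_g(v)=\Phi(\xi_vg)$. If $\Phi$ is $U$-invariant, then $\Phi_{hgu}=h\Phi_g$ for $h\in H(\bA)$ and $u\in U$.

\begin{defn}
For $\Phi\in\cS_0(X(\bA),\ZZ_p)^U$, put
\[
\Symbl_U(\Phi)=\sum_{g\in H(\bA)\backslash G(\bA)/U}g^{-1}\iota_*\Eis_{H(\bA)\cap gUg^{-1}}(\Phi_g)\ \in H^5(Y_G(U),\sD(3)),
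\]
where $\iota_*$ is the pushforward to level $gUg^{-1}$.
\end{defn}

By Lemma \ref{lem:eis}, each term depends only on its double coset. The double cosets correspond to the $U$-orbits on the pairs $(x,y)$. These orbits are open and $\Phi$ has compact support, so the sum is finite.

\begin{prop}\label{prop:symbol}
We have $\Symbl_{gUg^{-1}}(g\Phi)=g\Symbl_U(\Phi)$. For $U'\subset U$ we have
\[
\pr^*\circ\Symbl_U=\Symbl_{U'}\ \text{ on $U$-invariants},\qquad
\pr_*\circ\Symbl_{U'}=\Symbl_U\circ\Tr^{U'}_U.
\]
Hence $\Symbl_U$ commutes with $[UgU]$ for all $g\in G(\bA)$.
\end{prop}
\begin{proof}
The first identity follows from $(g\Phi)_{g'}=\Phi_{g'g}$. By this identity and linearity, we may assume for the other two that $\Phi_g=0$ unless $g\in H(\bA)U$. Put $V=H(\bA)\cap U$ and $V_u=H(\bA)\cap uU'u^{-1}$. The sum at level $U$ then has one term, and the sum at level $U'$ runs over $u\in V\backslash U/U'$.

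The cover $Y_G(U')\to Y_G(U)$ is attached to the $U$-set $U/U'$. Its pullback to $Y_H(V)$ is therefore $\bigsqcup_uY_H(V_u)$, whose $u$th part maps to $Y_G(U')$ by $\mathsf y\mapsto\iota(\mathsf y)u$. Base change gives the formula for $\pr^*$. By the same square and Lemma \ref{lem:eis},
\[
\pr_*\Symbl_{U'}(\Phi)=\iota_*\Eis_V\Bigl(\sum_{u\in V\backslash U/U'}\Tr^{V_u}_V\Phi_u\Bigr).
\]
The inner sum is $\sum_{u\in U/U'}\Phi_u=(\Tr^{U'}_U\Phi)_1$, as required.
\end{proof}

\section{Local Representation Theory}\label{sec:local}
Fix a prime $\ell$. Until the end of Section \ref{sec:tame}, the letters $G,N,Q,X$ stand for $\QQ_\ell$-points, and $K=G(\ZZ_\ell)$.

\subsection{The Casselman--Shalika formula}
Choose a character $\psi$ of $\QQ_\ell$ with kernel $\ZZ_\ell$, and give $\ZZ_\ell$ volume $1$. For $n=(n_1,n_2)\in N$ put
\[
\Psi(n)=\psi\bigl((n_1)_{12}+(n_1)_{23}-(n_2)_{12}\bigr).
\]
This character is trivial on $N\cap Q$. By a \emph{Whittaker function} we mean a smooth function $w$ on $G$ with $w(ng)=\Psi(n)w(g)$.

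Let $\Lambda=T(\QQ_\ell)/T(\ZZ_\ell)$, so that $G=\bigsqcup_{t\in\Lambda}NtK$. The set $NtK$ supports a nonzero $K$-invariant Whittaker function exactly when $t$ is dominant, that is, when $|t_1|\le|t_2|\le|t_3|$ and $|s_1|\le|s_2|$. Let $w_t$ be this function, normalized by $w_t(t)=1$, and write $w^0$ for it when $t=1$. For dominant $t$, let $\chi_t\in\ZZ[\Lambda]$ be the character of the irreducible representation of the dual group with highest weight $t$.

The modulus character $\delta$ of $TN$ satisfies $\delta^{1/2}(t)=|t_2s_1/t_4^2|\in\ell^\ZZ$. This is why $\sqrt\ell$ does not appear in the next statement.

\begin{thm}\label{thm:CS}\hfill
\begin{enumerate}
\item \textup{(Satake; see \cite[\S3]{Gross}.)} The Satake transform $\theta\mapsto\hat\theta$ identifies the Hecke algebra of $(G,K)$ over $\ZZ[1/\ell]$ with the Weyl invariants in $\ZZ[1/\ell][\Lambda]$. It respects the gradings by $\operatorname{ord}_\ell\mu$.
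\item \textup{(Casselman--Shalika \cite{CS}.)} For every character $s\colon\Lambda\to\CC^\times$ there is a function $W_s$ on $G/K$ with $W_s(ng)=\Psi(n)^{-1}W_s(g)$, such that $\theta W_s=\hat\theta(s)W_s$ for all $\theta$, and $W_s(t)=\delta^{1/2}(t)\chi_t(s)$ for dominant $t$.
\end{enumerate}
\end{thm}

We use (2) in the form given to it in \cite{FGKV}. Let $\theta_t$ be the Hecke operator with $\hat\theta_t=\chi_t$.

\begin{lem}\label{lem:CS}
For dominant $t$ we have $\theta_t'w^0=\delta^{1/2}(t)w_t$.
\end{lem}
\begin{proof}
Both sides are finite linear combinations of the functions $w_{t'}$. Pair them with $W_s$ by integration over $N\backslash G$, where $NtK$ has volume $\delta(t)^{-1}$. We get $(\delta^{1/2}(t)w_t,W_s)=\chi_t(s)$ and $(\theta_t'w^0,W_s)=(w^0,\theta_tW_s)=\chi_t(s)$. The characters $\chi_{t'}$ are linearly independent, so these pairings determine the linear combination.
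\end{proof}

\subsection{The Euler factor}
Extend $s$ to an unramified character of the diagonal torus of $\GSp_4\times\GL_2$. Let $\alpha_1,\dots,\alpha_4$ be its values at $\diag(\ell,\ell,1,1)$, $\diag(\ell,1,\ell,1)$, $\diag(1,\ell,1,\ell)$, $\diag(1,1,\ell,\ell)$. Let $\beta_1,\beta_2$ be its values at $\diag(\ell,1)$, $\diag(1,\ell)$. Put $\omega=\alpha_1\alpha_4=\alpha_2\alpha_3$. The eight products $\alpha_i\beta_{i'}$ are the parameters of the $L$-factor in \eqref{eq:P}. By Theorem \ref{thm:CS}(1) there are Hecke operators $\cP_{\ell,n}$ of degree $n$, with coefficients in $\ZZ[1/\ell]$, such that
\begin{equation}\label{eq:heckepoly}
\sum_{n=0}^8\hat\cP_{\ell,n}(s)\,\mathsf T^n=\prod_{i,i'}(1-\alpha_i\beta_{i'}\mathsf T).
\end{equation}
Put $\cP_\ell=\sum_n\cP_{\ell,n}$, and let
\[
\Lambda_X=\{\ell^n\,j(\diag(\ell^{i_1},\ell^{i_2})):i_1\ge i_2\ge0,\ n\ge0\}\subset\Lambda.
\]
The following classical identity underlies the unramified computation in \cite{GPR}.

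\begin{lem}\label{lem:cauchy}
As graded formal series, $\hat\cP_\ell\cdot\sum_{t\in\Lambda_X}\chi_t=1$.
\end{lem}
\begin{proof}
Let $q_1=(1-\alpha_1\mathsf T)(1-\alpha_4\mathsf T)$ and $q_2=(1-\alpha_2\mathsf T)(1-\alpha_3\mathsf T)$. Write $1/q_1=\sum A_i\mathsf T^i$ and $1/q_2=\sum B_i\mathsf T^i$. Weyl's character formula reads
\[
\chi_t(s)=(\omega\beta_1\beta_2)^n\cdot
\frac{A_{i_1+1}B_{i_2}-A_{i_2}B_{i_1+1}}{A_1-B_1}\cdot
\frac{\beta_1^{i_1+1}\beta_2^{i_2}-\beta_1^{i_2}\beta_2^{i_1+1}}{\beta_1-\beta_2}.
\]
The sum over $i_1\ge i_2\ge0$ of the product of the two numerators is
\begin{align*}
\sum_{i,i'\ge0}A_iB_{i'}(\beta_1^i\beta_2^{i'}-\beta_1^{i'}\beta_2^i)
&=\frac1{q_1(\beta_1)q_2(\beta_2)}-\frac1{q_1(\beta_2)q_2(\beta_1)}\\
&=\frac{(A_1-B_1)(\beta_1-\beta_2)(1-\omega\beta_1\beta_2)}{\hat\cP_\ell(s)}.
\end{align*}
The last step uses $q_1=1-A_1\mathsf T+\omega\mathsf T^2$ and $q_2=1-B_1\mathsf T+\omega\mathsf T^2$. The sum over $n$ cancels the factor $1-\omega\beta_1\beta_2$.
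\end{proof}

\section{Local formulas for norm relations}\label{sec:formula}

\subsection{Fourier inversion}\label{sec:inv}
For a column vector $u\in\QQ_\ell^2$ and $\gamma\in\QQ_\ell$, put
\[
n(u,\gamma)=\Biggl(\begin{pmatrix}1&-u_2&u_1&0\\&1&0&u_1\\&&1&u_2\\&&&1\end{pmatrix},
\begin{pmatrix}1&\gamma\\&1\end{pmatrix}\Biggr).
\]
These elements represent $(N\cap Q)\backslash N$, and
\begin{equation}\label{eq:orbit}
\xi_\circ n(u,\gamma)=\bigl((0,1,-\gamma,u_1-\gamma u_2),\ (0,0,1,u_2),\ (0,0,0,1)\bigr).
\end{equation}
Thus $\xi_\circ N$ is a closed copy of $\QQ_\ell^3$ in $X$. The group $N$ acts on its coordinates $(x_3,y_4,x_4)$ by unipotent affine maps, so it preserves $du\,d\gamma$. As $\Psi(n(u,\gamma))^{-1}=\psi(u_2+\gamma)$, the formula
\[
\cW\Phi(g)=\int_{\QQ_\ell^3}\Phi(\xi_\circ n(u,\gamma)g)\,\psi(u_2+\gamma)\,du\,d\gamma
\]
defines a $G$-equivariant map from $\cS(X,\CC)$ to Whittaker functions.

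In the other direction, let $A_{\Delta,\rho}\in\GL_2(\QQ_\ell)$ be any matrix with determinant $\Delta$ and bottom row $\rho$. For a Whittaker function $w$ put
\[
\cI w(g)=\int_{\QQ_\ell^2\smallsetminus0}\ \int_{\QQ_\ell^\times}w\bigl(j(A_{\Delta,\rho})g\bigr)\,|\Delta|^{-2}\,d\Delta\,d\rho
\]
whenever this iterated integral converges. Both measures are \emph{additive}. The choice of $A_{\Delta,\rho}$ does not matter, because $\Psi$ is trivial on $N\cap Q$.

\begin{lem}\label{lem:inv}
For $\Phi\in\cS(X,\CC)$ and $g\in G$ we have $\Phi(\xi_\circ g)=\cI\cW\Phi(g)$.
\end{lem}
\begin{proof}
Put $F(g)=\int\Phi(\xi_\circ n(u,0)g)\psi(u_2)\,du$. We have $n(u,0)j(A)=j(A)n(A^{-1}u,0)$, and $j(A)$ fixes $\xi_\circ$. Therefore
\begin{equation}\label{eq:F}
F\bigl(j(A_{\Delta,\rho})g\bigr)=|\Delta|\int\Phi(\xi_\circ n(u,0)g)\,\psi(\rho u)\,du.
\end{equation}
Fourier inversion on $\QQ_\ell^2$ gives
\begin{equation}\label{eq:first}
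\Phi(\xi_\circ g)=\int_{\QQ_\ell^2\smallsetminus0}F\bigl(j(A_{1,\rho})g\bigr)\,d\rho.
\end{equation}

Next let $j_\Delta=j(\diag(\Delta,1))$. Then $F(j_\Delta g)=|\Delta|F(g)$ by \eqref{eq:F}, and $n(0,\gamma)j_\Delta=j_\Delta n(0,\gamma/\Delta)$. Hence
\[
\cW\Phi(j_\Delta g)=\int F(n(0,\gamma)j_\Delta g)\,\psi(\gamma)\,d\gamma
=|\Delta|^2\int F(n(0,\gamma)g)\,\psi(\Delta\gamma)\,d\gamma.
\]
The function $\gamma\mapsto F(n(0,\gamma)g)$ is Schwartz by \eqref{eq:orbit}. Fourier inversion on $\QQ_\ell$ gives
\[
F(g)=\int_{\QQ_\ell^\times}\cW\Phi(j_\Delta g)\,|\Delta|^{-2}\,d\Delta.
\]
Substitute this into \eqref{eq:first}.
\end{proof}

\begin{lem}\label{lem:int}
Let $w$ be a Whittaker function with compact support modulo $N$. Then $\cI w(g)$ is a finite $\ZZ[1/\ell]$-linear combination of values of $w$, and it depends only on the point $\xi_\circ g\in X^\circ$.
\end{lem}
\begin{proof}
The $\GL_2$-component of $j(A)g$ is $Ag_2$. So the integrand is supported on a compact set of pairs $(\Delta,\rho)$ in $\QQ_\ell^\times\times(\QQ_\ell^2\smallsetminus0)$. It is locally constant, and open compact subsets of $\QQ_\ell^3$ have volume in $\ZZ[1/\ell]$. This proves the first claim.

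For the second, we need left invariance under $Q=Z\rtimes j(\GL_2)$. The integrand is unchanged by $Z$, since $j(\GL_2)$ normalizes $Z$ and $\Psi$ is trivial on $Z$. Replacing $g$ by $j(A)g$ amounts to the substitution $(\Delta,\rho)\mapsto(\Delta\det A,\rho A)$, which preserves $|\Delta|^{-2}d\Delta\,d\rho$.
\end{proof}

\subsection{Formula for tame norm relations}\label{sec:tame}
Let $\Phi_\ell^0=\ch(X(\ZZ_\ell))$ and $K^1_\ell=\{g\in K:\mu(g)\equiv1\bmod\ell\}$.

\begin{lem}\label{lem:basic}
We have $\cW(\cP_\ell'\Phi_\ell^0)=w^0$.
\end{lem}
\begin{proof}
By \eqref{eq:orbit} and the relation $t_2t_3=s_1s_2$, the point $\xi_\circ n(u,\gamma)t$ is integral if and only if
\[
|s_1|=|t_2|,\quad|t_4|\le1,\quad|\gamma|\le|t_2/t_3|,\quad|u_2|\le|t_3/t_4|,\quad|u_1-\gamma u_2|\le|t_2/t_4|.
\]
Integrate $\psi(u_2+\gamma)$ over this region, starting with $u_1$. The result is zero unless $|s_1|=|t_2|\le|t_3|\le|t_4|\le1$, that is, unless $t\in\Lambda_X$. In that case it is $|t_2/t_4|^2=\delta^{1/2}(t)$. By Lemma \ref{lem:CS},
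\[
\cW\Phi_\ell^0=\sum_{t\in\Lambda_X}\delta^{1/2}(t)w_t=\sum_{t\in\Lambda_X}\theta_t'w^0.
\]
Only finitely many terms contribute to each value of $\operatorname{ord}_\ell\mu$. So we may apply $\cP_\ell'$ termwise, and Lemma \ref{lem:cauchy} finishes the proof.
\end{proof}

\begin{thm}\label{thm:tame}
There is a $K_\ell^1$-invariant function $\Phi_\ell^1\in\cS(X,\ZZ[1/\ell])$ with
\[
\Tr^{K^1_\ell}_K\Phi_\ell^1=\cP_\ell'\Phi_\ell^0.
\]
\end{thm}
\begin{proof}
The function $\Phi=\cP_\ell'\Phi_\ell^0$ takes values in $\ZZ[1/\ell]$, and its support $C$ is open, compact and $K$-stable. By Lemmas \ref{lem:inv} and \ref{lem:basic}, we have $\Phi=\cI w^0$ on $X^\circ$.

If $\Phi(\xi_\circ g)\ne0$, then $j(A)g\in NK$ for some $A$. So the third vector $\be_4g_1$ of $\xi_\circ g$ is primitive in $\ZZ_\ell^4$. A point with $z=0$ is a limit of points with $z$ small and nonzero, so $\Phi$ vanishes there. Thus $C\subset X^\circ$.

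Let $w^1(g)=w^0(g)$ if $\mu(g)\in1+\ell\ZZ_\ell$, and $w^1(g)=0$ otherwise. This is a $K_\ell^1$-invariant Whittaker function with trace $w^0$. By Lemma \ref{lem:int}, $\cI w^1$ is a $K_\ell^1$-invariant function on $X^\circ$ with values in $R=\ZZ[1/\ell][\mu_{\ell^\infty}]$, and its trace is $\Phi$. It is locally constant, since the $K_\ell^1$-orbits in $X^\circ$ are open.

The ring $R$ is a free $\ZZ[1/\ell]$-module with a basis containing $1$. So there is a linear map $\varepsilon\colon R\to\ZZ[1/\ell]$ with $\varepsilon(1)=1$. Take $\Phi_\ell^1=\ch(C)\cdot(\varepsilon\circ\cI w^1)$.
\end{proof}

\subsection{Formula for wild norm relations}
Let $I\subset G(\ZZ_p)$ be the upper triangular Iwahori subgroup, and let $\tau=j(\diag(p^2,p))\in G(\QQ_p)$. Every simple root takes the value $p$ on $\tau$, and $\mu(\tau)=p^3$. For $m\ge1$, let $I_m\subset I$ and $T_m\subset T(\ZZ_p)$ be the subgroups where $\mu\equiv1\bmod p^m$. Put $N_n=\tau^nN(\ZZ_p)\tau^{-n}$. For $n\ge m$, the Iwahori factorization gives
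\[
J_{m,n}:=G(\ZZ_p)\cap\tau^nI_m\tau^{-n}=\bar N(\ZZ_p)\,T_m\,N_n.
\]
With the functions of \eqref{eq:fi}, define
\[
\Omega_m=\{\xi\in X(\ZZ_p):f_1(\xi),\dots,f_4(\xi)\in\ZZ_p^\times,\ \nu(\xi)\equiv1\bmod p^m\}.
\]

\begin{lem}\label{lem:wild}
The set $\Omega_m$ is stable under $J_{m,m}$, and $\Tr^{J_{m+1,m+1}}_{J_{m,m+1}}\ch(\Omega_{m+1})=\ch(\Omega_m)$.
\end{lem}
\begin{proof}
Modulo $p^m$, an element of $J_{m,m}$ lies in $\bar B$ and has multiplier $1$. This gives the first claim. The trace is a sum over $T_m/T_{m+1}$, which $\mu$ identifies with $(1+p^m\ZZ_p)/(1+p^{m+1}\ZZ_p)$. The second claim then follows from $\nu(\xi t)=\mu(t)\nu(\xi)$.
\end{proof}

\section{Euler system elements and their norm relations}\label{sec:ES}
Until the final step, $M$ is square-free and prime to $S\cup\{p\}$, and $\ell$ in a norm relation is a prime outside $S$ not dividing $Mp$.

\subsection{Definition of the elements}
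Since $\lambda$ is the lowest weight of $\cV$, the operator $\lambda(\tau)^{-1}\tau^{-1}$ acts on the weight spaces of $D$ by nonnegative powers of $p$. So it preserves $D$. For levels with $\tau^{-n}U\tau^n\subset U'$, let $[\tau^n]_*$ be the pushforward along right translation $Y_G(U)\to Y_G(U')$, with the $n$th power of this operator acting on the coefficients.

At level $I_m$ define $\cU'=[\tau]_*\circ\pr^*$, passing through $I_m\cap\tau I_m\tau^{-1}$. Define it in the same way at level $I$, where after inverting $p$ it is the transpose of $\cU=\lambda(\tau)^{-1}[I\tau I]$. By base change, these maps commute with traces and Hecke operators away from $p$.

\begin{defn}
Let $m\ge1$. With $\ell$ running over the primes outside $S\cup\{p\}$, put
\[
K^{(M)}=\prod_{\ell\mid M}K_\ell^1\times\prod_{\ell\nmid M}G(\ZZ_\ell),\qquad
\Phi_{M,m}=\ch(\Omega_m)\otimes\bigotimes_{\ell\mid M}\Phi_\ell^1\otimes\bigotimes_{\ell\nmid M}\Phi_\ell^0.
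\]
This function lies in $\cS_0(X(\bA),\ZZ_p)$. We define
\[
\cZ_{M,m}=[\tau^m]_*\Symbl_{J_{m,m}K^{(M)}}(\Phi_{M,m})\in H^5\bigl(Y_G(I_mK^{(M)}),\sD(3)\bigr).
\]
\end{defn}

Let $\eta=n\bigl(\binom10,1\bigr)\in G(\ZZ_p)$. The elements $\eta$ and $\tau^m$ are the $\eta^{0,1,1}_{0,0}$ and $s_m$ of \cite[\S8.1]{HJS}. The next proposition serves only to show that for $M=1$ we follow the recipe given there, apart from the choice of levels and normalizing factors.

\begin{prop}\label{prop:bottom}
Let $\phi=\ch((0,1)+p^n\ZZ_p^2)\otimes\bigotimes_\ell\ch(\ZZ_\ell^2)$, and let $V$ be its stabilizer in $H(\bA)\cap\eta J_{m,m}K^{(1)}\eta^{-1}$. For large $n$,
\[
\cZ_{1,m}=[\tau^m]_*\,\eta^{-1}\iota_*\Eis_V(\phi).
\]
\end{prop}
\begin{proof}
The group $\bar B(\ZZ_p)$ is transitive on the points of $X(\ZZ_p)$ where all the $f_i$ are units. Indeed, using $\bar N(\ZZ_p)$ we can first arrange $z=z_4\be_4$, which forces $x_1=y_1=0$, and then arrange $x_2=y_4=0$. Such a point is determined by the values $f_i$, and the weights $\lambda_i$ form a basis of the characters of $T$.

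At $\xi_\circ\eta$ the $f_i$ take the values $1,1,-1,-1$, so $\nu=1$. Hence $\Omega_m=\xi_\circ\eta J_{m,m}$, and only $g=\eta$ contributes to the symbol. The $p$-component of $(\Phi_{1,m})_\eta$ is the characteristic function of the orbit of $(0,1)$ under $H(\ZZ_p)\cap\eta J_{m,m}\eta^{-1}$. This orbit is open and compact, so $(\Phi_{1,m})_\eta$ is the trace of $\phi$ from level $V$ when $n$ is large. Apply Lemma \ref{lem:eis}.
\end{proof}

\subsection{Norm relations on the Shimura variety}
Put $Y=Y_G(IK^{(1)})$. By \eqref{eq:rec} we may regard $\cZ_{M,m}$ as a class on $Y_{\QQ(\mu_{Mp^m})}$, and $\pr_*$ becomes corestriction. In the next statement, Hecke operators are those of $Y$.

\begin{prop}\label{prop:geom}
For $m\ge1$, the corestrictions to $\QQ(\mu_{Mp^m})$ satisfy
\[
\cores\cZ_{M,m+1}=\sigma_p^{-3}\,\cU'\cZ_{M,m},\qquad
\cores\cZ_{\ell M,m}=\sum_{n=0}^8\sigma_\ell^{-n}\,\cP_{\ell,n}'\cZ_{M,m}.
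\]
\end{prop}
\begin{proof}
By the reciprocity law of Section \ref{sec:shimura}, the operators $\cU'$ and $\cP_{\ell,n}'$ at level $I_mK^{(M)}$ correspond to $\sigma_p^{-3}\cU'$ and $\sigma_\ell^{-n}\cP_{\ell,n}'$ on $Y_{\QQ(\mu_{Mp^m})}$. So the second relation follows from Theorem \ref{thm:tame} and Proposition \ref{prop:symbol}.

For the first we follow \cite[\S4]{LoeSph}, and omit $K^{(M)}$ from the notation. Put $I'=I_m\cap\tau I_m\tau^{-1}$ and $I''=\tau^{-m}J_{m,m}\tau^m$. Then $I'\cap I''=\tau^{-m}J_{m,m+1}\tau^m$. Also $I'I''=I_m$, because $I'\supset I_m\cap\bar B$ and $I''\supset N(\ZZ_p)$. So the square
\[
\begin{tikzcd}
Y_G(J_{m,m+1})\ar[r,"\tau^m"]\ar[d,"\pr"']&Y_G(I')\ar[d,"\pr"]\\
Y_G(J_{m,m})\ar[r,"\tau^m"]&Y_G(I_m)
\end{tikzcd}
\]
is Cartesian. Lemma \ref{lem:wild} and Proposition \ref{prop:symbol} now give
\begin{align*}
\pr_*\cZ_{M,m+1}&=[\tau^{m+1}]_*\Symbl_{J_{m,m+1}}(\Phi_{M,m})\\
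&=[\tau]_*[\tau^m]_*\pr^*\Symbl_{J_{m,m}}(\Phi_{M,m})=[\tau]_*\pr^*\cZ_{M,m}.\qedhere
\end{align*}
\end{proof}

\subsection{Projection to the $\Pi$-component}
The hypothesis that $\Pi$ is non-endoscopic enters only through the following theorem, which is also the global input of \cite[\S8.3]{HJS}. Let $\mathscr W^*$ be the $\Qbar_p$-sheaf attached to the dual of $W^{a,b,c}$.

\begin{thm}[{Deligne \cite{Deligne}, Taylor \cite{Taylor}, Weissauer \cite{Wei}; see \cite[\S10]{LSZ}}]\label{thm:TW}
The representation $\Pi_f^*[\frac{2a+b+c}2]\otimes W_\Pi^*$ of $G(\bA_f)\times\Gal(\Qbar/\QQ)$ is a direct summand of the limit over all levels of the geometric cohomology $H^4(-,\mathscr W^*(4))$ of the Shimura variety of $G$.
\end{thm}

The sheaf attached to $\mu$ is $\QQ_p(-1)[-1]$ \cite[Lemma 6.2.2]{LSZ}. So with coefficients in $\sD(3)$, the summand becomes $\Pi_f^*[d/2]\otimes W_\Pi^*(-1-a-r)$. Note that $-1-a-r=2-k_2-r$.

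Borel ordinarity means that the normalized operator $p^{-a-c}[I\tau I]$ on $\Pi_p[-\frac{2a+b+c}2]^I$ has an eigenvalue $\alpha$ which is a $p$-adic unit. Since $\lambda(\tau)=p^{a+c-3(a+r)}$, this operator is $\cU$ acting on $\Pi_p[-d/2]^I$. Choose a nonzero $\varphi\in\Pi_f[-d/2]$, fixed by $K_SIK^{(1)}$, with $\cU\varphi=\alpha\varphi$.

Write $\bar H^i=H^i(Y_{\Qbar},\sD(3))$, a finitely generated $\ZZ_p$-module. Projecting to the summand and pairing with $\varphi$ gives a Galois-equivariant map
\[
\pi\colon\bar H^4\longrightarrow T_0(2-k_2-r).
\]
Here $T_0\subset W_\Pi^*$ is a stable lattice large enough to receive the image, over the integers $\cO\ni\alpha$ of a finite extension of $\QQ_p$. A transposed operator acts through $\pi$ by the eigenvalue of the original operator on $\varphi$. By \eqref{eq:P} we have $L(\Pi_\ell[-d/2],s)^{-1}=P_\ell(\ell^{1-k_2-r-s})$. So \eqref{eq:heckepoly} gives
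\begin{equation}\label{eq:eigen}
\pi\circ\cU'=\alpha\,\pi,\qquad
\sum_n(\pi\circ\cP_{\ell,n}')\,\mathsf T^n=P_\ell(\ell^{1-k_2-r}\mathsf T)\,\pi.
\end{equation}

To reach Galois cohomology we use the standard vanishing of universal norms. Let $\cN\subset\bar H^5$ be the submodule of those $x$ for which $(\cU')^nx\to0$.

\begin{lem}\label{lem:null}
The image of $\cZ_{M,m}$ in $\bar H^5$ lies in $\cN$. There is a polynomial $q\in\ZZ_p[\mathsf T]$ such that $q(\cU')\cN=0$ and $q(\alpha)\in\cO^\times$.
\end{lem}
\begin{proof}
The submodules $H^0(\QQ(\mu_{Mp^n}),\bar H^5)$ increase with $n$, so they stabilize. From then on, corestriction is multiplication by $p$. Hence the corestriction of $\cZ_{M,m+n}$ to $\QQ(\mu_{Mp^m})$ has image tending to $0$ in $\bar H^5$. That corestriction is $\sigma_p^{-3n}(\cU')^n\cZ_{M,m}$, which proves the first claim.

Some power of $\cU'$ maps $\cN$ into $p\cN$. By Cayley--Hamilton, $\cN$ is killed by $q(\cU')$ for some $q$ congruent modulo $p$ to a power of $\mathsf T$. Then $q(\alpha)$ is a unit.
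\end{proof}

For a cyclotomic field $F$, the Hochschild--Serre spectral sequence gives a map
\[
\partial\colon\ker\bigl(H^5(Y_F,\sD(3))\to\bar H^5\bigr)\longrightarrow H^1(F,\bar H^4).
\]
It commutes with Hecke operators, with $\Gal(F/\QQ)$ and with corestriction. On classes whose image lies in $\cN$, put $\AJ=q(\alpha)^{-1}\,\pi\circ\partial\circ q(\cU')$.

\begin{proof}[Proof of the Main Theorem]
For $M$ prime to $e$, define classes with coefficients in $T_0(2-k_2-r)$ by
\[
z_{Mp^m}=(\alpha^{-1}\sigma_p^3)^m\AJ(\cZ_{M,m})\quad(m\ge1),\qquad z_M=\cores z_{Mp}.
\]
For $m\ge1$, both norm relations follow from Proposition \ref{prop:geom} and \eqref{eq:eigen}. For $m=0$, the wild relation is the definition, and the tame relation follows from the case $m=1$ by corestriction.

The finitely many primes dividing $e$ can be added formally, at the cost of enlarging the lattice. Put $T_\Pi^*=\prod_{\ell\mid e}(\ell-1)^{-1}T_0$. For any square-free $M$ prime to $\Sigma\cup\{p\}$, write $M=M_eM'$ with $M_e=\gcd(M,e)$, and set
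\[
{}_ez^{[\Pi,r]}_{Mp^m}=\prod_{\ell\mid M_e}\frac1{\ell-1}\cdot
\res^{\QQ(\mu_{Mp^m})}_{\QQ(\mu_{M'p^m})}\Bigl(\prod_{\ell\mid M_e}P_\ell(\ell^{1-k_2-r}\sigma_\ell^{-1})\,z_{M'p^m}\Bigr).
\]
The first factor is read as a map $T_0\to T_\Pi^*$, and $P_\ell$ has coefficients in $\cO$ because Frobenius preserves a lattice. When $M_e=1$ this is the image of $z_{Mp^m}$. The relation at a prime $\ell\mid e$ holds because $\cores\circ\res=\ell-1$. The relations at the other primes, including $p$, persist because restriction and corestriction along linearly disjoint extensions commute.
\end{proof}

\end{document}
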